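# Critical Kauffman networks with a small fraction of incommensurate delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Boolean networks in which most nodes follow a common clock, while some have their own randomly chosen real update periods. A loop is known to forget all but one bit of its initial state when every node has such a period. We prove that $CN^{2/3}(\ln N)^{7/3}$ of its $N$ nodes are enough. If a fixed fraction of the nodes is delayed, complex components retain a number of bits that does not grow with their size. In the critical two-input Kauffman network, any positive fraction of delayed nodes leaves $N^{(\ln 2)/3+o(1)}$ distinct long-time trajectories, and hence only polynomially many attractors.

## I. Introduction

Kauffman proposed random Boolean networks as a model of gene regulation, with attractors playing the role of cell types [1]. Each of $N$ nodes carries a value $\sigma_i\in\{0,1\}$ and recomputes it from $k$ inputs. We use the standard critical ensemble: $k=2$, all inputs are drawn independently and uniformly, and each node receives one of the 16 Boolean functions with equal probability.

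When all nodes follow one clock, the mean number of attractors outgrows every power of $N$ [2,3]. For critical networks with $k=1$ it is exponential [4]. Most of these attractors depend on perfect timing [5]. Under stochastic update, scaling arguments give a power law [6], and computations suggest an exponent near 0.12 [7].

Between these extremes lie deterministic schemes in which each node has its own period [8]. Greil, Drossel and Sattler [9] analysed them on the simplest relevant components and reduced loops with commensurate delays to synchronous loops. A related reduction holds for block-sequential update [10], and block-parallel schedules can leave exponentially many fixed points on a loop [11].

Ref. [9] also observed that if *all* delays on a loop are incommensurate, the nodes are sooner or later updated in the order of their links, which leaves a single block. This argument fails as soon as two neighbours share a clock. The same paper predicted, without proof, that real delays remove most attractors of complex components. We know of no later work that decides how many such delays are needed, or that treats the entire network.

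We use the following model. A *regular* node is updated at integer times, and a *delayed* node at the times $\varphi_i+\tau_i\mathbb Z$. Simultaneous updates read the old values. The delays $\tau_i$ are drawn once and for all, independently, from a distribution $\mu$ on $[1,b]$, with $b$ an integer. We assume that $\mu$ has a density that is bounded below by a positive constant on some interval. The phases $\varphi_i$ are arbitrary and may depend on the delays. The letters $c,C$ denote positive constants that depend only on $\mu$.

Two trajectories, started at time 0 with the same phases, define the same *limit trajectory* if they agree from some time on. We write $\Gamma$ for the number of limit trajectories. An *attractor* is the set of states that a trajectory visits infinitely often. The number of attractors is $\nu\le\Gamma$.

Sec. II describes how relevant components transport information, and Sec. III shows that one delay does not suffice. Sec. IV develops a method for chains with many delays. We apply it to loops (Sec. V), to complex components (Sec. VI) and to the entire network (Sec. VII).

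## II. Relevant components

The *frozen core* is found by starting from the constant functions and repeatedly adding nodes whose function is constant given their frozen inputs [12]. Among the other nodes, we call *relevant* those that lie on a cycle or upstream of one. All remaining nodes eventually follow the relevant ones and do not affect $\Gamma$. Relevant components consist mostly of *chains*, that is, paths of one-input nodes that copy or invert [3]. A *loop* is a closed chain. It is even or odd according to its number of inversions.

*The time map.* Let $\sigma_i(t)$ be the value of node $i$ just before time $t$, and let $\rho_i(t)$ be its last update time strictly before $t$. We extend the update times to the whole real line and now write values as $\pm1$. For a chain $1\to\dots\to n$ fed by node 0,

$$\sigma_n(t)=\pm\sigma_0(F(t)),\qquad F=\rho_1\circ\dots\circ\rho_n, \tag{1}$$

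provided $F(t)\ge0$. The sign is the product of the signs of the links. The map $F$ is nondecreasing, and $t-bn\le F(t)<t$.

A *hole* of a set is an open interval that contains none of its points. If $(x,y)$ is a hole of $S$ and $G$ is nondecreasing, then $(G(x),G(y))$ is a possibly empty hole of $G(S)$.

*Recurrence.* For a delayed node put $\alpha=1/\tau$, and describe its phase by $\theta\in\mathbb R/\mathbb Z$, so that it is updated when $\alpha t+\theta\in\mathbb Z$. A *pattern* is the order in which the updates and the integers occur in a window with integer endpoints.

**Lemma 1.** For almost all delays, a pattern that occurs for a set of phases of positive measure occurs for every choice of phases, in arbitrarily late windows.

Indeed, choose phases that produce the pattern and for which no update of a delayed node coincides with another update or with an integer. All nearby phases give the same pattern. A time shift by an integer $T$ replaces $\theta_i$ by $\theta_i+\alpha_iT$. Almost surely $1$ and the $\alpha_i$ are rationally independent, so by Kronecker's theorem the shifted phases visit every open set infinitely often. This is the recurrence used in [9].

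There are only countably many patterns. It therefore suffices to exhibit a set of phases of positive measure for which information is lost within a bounded window.

## III. Loops with one delayed node

Let node 1 be the only delayed node in a loop of $N\ge2$ nodes. Write $N-1=j\tau+a$, with $j$ an integer and $0\le a<\tau$. For an update time $t$ of node 1 we have $F(t)=\rho_1(\lceil t\rceil-N+1)$.

If $a\ge1$, the argument of $\rho_1$ lies strictly between $t-(j+1)\tau$ and $t-j\tau$, so $F(t)=t-(j+1)\tau$. The values of node 1 then repeat, or are inverted, after $j+1$ updates. Every choice of $j+1$ successive values defines a trajectory, and hence

$$\Gamma=2^{\lceil (N-1)/\tau\rceil}.$$

The condition $a\ge 1$ says that the fractional part of $(N-1)/\tau$ is at least $1/\tau$. As $N\to\infty$, this fractional part becomes uniform and independent of $\tau$. The condition thus has limiting probability $1-\langle1/\tau\rangle>0$, and a single irrational delay can leave exponentially many limit trajectories.

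## IV. Chains with multiple delayed nodes

*Steering.* We follow finitely many time points through the maps $\rho_n,\dots,\rho_1$. At each delayed node we draw its delay from $\mu$. We then draw its phase with density $1+h(\alpha,\theta)$, where

$$|h|\le1,\qquad \int_0^1h\,d\theta=0 .$$

The function $h$ may depend on all earlier draws, and it is zero unless specified. Steering is only a device for finding phases. If such a construction fails with probability at most $\epsilon$, then, outside a set of delays of probability $\epsilon$, it succeeds for a set of phases of positive measure.

*Forecasts.* The *forecast* $H(t)$ of a point at position $t$ is its expected final position if $h=0$ at all remaining nodes. At each place in the chain, $H$ is nondecreasing and $H(t+1)=H(t)+1$. Hence the distance between two forecasts differs from the distance between the points by at most 1.

Regular nodes do not change forecasts. A delayed node sends $t$ to $t-\tau u$, where $u\in(0,1]$ and $u\equiv\alpha t+\theta \pmod 1$. The forecast changes by

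$$Y=H(t-\tau u)-\langle H(t-\tau u)\rangle ,\qquad |Y|\le b .$$

Here $H$ is the forecast function behind the node, and $\langle\cdot\rangle$ averages over its delay and a uniform phase. Under steering, the expected change, or *drift*, is $\langle hY\rangle$. By Azuma's inequality, the probability that a forecast deviates from its accumulated drift by more than $x$ within $n$ delayed nodes is at most $2e^{-cx^2/n}$.

Fix a compact interval $I\subset(0,1)$ on which the density of $\alpha$ is at least $\kappa>0$. Fix $\eta>0$ so small that $\tau(1-2\eta)\ge1$ for $\alpha\in I$ and $4\eta(|I|+2)\le|I|$.

*Two points.* The first tool acts on one gap at a time.

**Lemma 2.** Let $D\ge1$. Using $CD$ delayed nodes, and with failure probability at most $2e^{-cD}$, we can do either of the following.

(a) Merge two points whose distance lies between 1 and $D$.

(b) Once some node has been passed, split a point into two that bound a hole of the current image of $\mathbb R$ and whose forecasts differ by at least $D$. The original point is the lower one.

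Meanwhile, every forecast moves by at most $CD$.

Let the points be $t$ and $t-g$, with $g\ge1$. The set of $\alpha\in I$ for which $\alpha g$ is within $\eta$ of an integer has measure at most $(g|I|+2)\,2\eta/g\le|I|/2$. For the other $\alpha\in I$, put $h=1$ if the upper point has $u\in(0,\eta)$, and $h=-1$ if it has $u\in(1-\eta,1)$.

Compare $u=v$ with $u=1-v$, for $0<v<\eta$. In the first case the upper point lands higher by $\tau(1-2v)\ge1$, so its forecast is larger by at least 1. The lower point has the $u$-values $u_0+v$ and $u_0-v$, where $u_0\in(\eta,1-\eta)$ is the fractional part of $-\alpha g$. It therefore lands lower in the first case. The difference of the forecasts thus has drift at least $\kappa\eta|I|/2$, and $-h$ gives the opposite drift.

After passing any node, two points either coincide or are at least 1 apart. For (a), use $-h$ until they coincide. The difference of their forecasts cannot become negative, so Azuma's inequality gives the claim.

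For (b), start with two coincident points and use $h$. Whenever they coincide just before a delayed node, move the upper one to the next update time of the node last passed. This creates a hole and does not decrease the difference of the forecasts. Azuma's inequality applies again.

*Many points.* One phase can steer many points at once, provided their sums are well spread.

**Lemma 3.** Let $t_1,\dots,t_K$ be the positions in front of a delayed node, with mutual distances at least $d\ge C\ln(2K)$. Suppose they split into two families such that, within each family, every interval of length $d$ contains $t_j+t_l$ for at most $M$ ordered pairs $(j,l)$. Then every vector $w$ with $\|w\|_2\le c/\sqrt M$ is the vector of drifts for some $h$.

We use almost orthogonality in the manner of Ingham [13] and Rudin's fourth-moment argument [14]. With $e(x)=e^{2\pi ix}$,

$$\int_0^1Y_j\,e(-\theta)\,d\theta=e(\alpha t_j)A_j(\alpha),\qquad A_j(\alpha)=\int_0^1H(t_j-\tau u)\,e(-u)\,du .$$

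Pairing $u$ with $1-u$ gives $|{\rm Im}\,A_j|\ge\int_0^\eta\sin2\pi u\,du>0$ on $I$. Also

$$A_j(\alpha)=\alpha\int_0^{1/\alpha}[H(t_j-s)-H(t_j)]\,e(-\alpha s)\,ds ,$$

so the $A_j$ are uniformly bounded and uniformly Lipschitz on $I$. If $P$ is a product of at most four of them or their conjugates, integration by parts gives

$$\Big|\int_IP(\alpha)\,e(\alpha x)\,d\alpha\Big|\le C\min(1,1/|x|). \tag{2}$$

For a real unit vector $a$, put $f(\alpha)=\sum_ja_jA_j(\alpha)e(\alpha t_j)$. The norm of a Hermitian matrix is at most its largest absolute row sum. Applied to the off-diagonal terms, this and (2) give

$$\int_I|f|^2\ge c-\frac{C\ln(2K)}d\ge \frac c2 .$$

For one family, apply the same bound to $f^2$. Its frequencies are the sums $t_j+t_l$, and its coefficients $a_ja_l$ have norm at most 1. The row sums are at most $CM(1+\ln(2K)/d)\le CM$. Adding the two families yields $\int_I|f|^4\le CM$. Hölder's inequality now gives

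$$\int_I|f|\ge\Big(\int_I|f|^2\Big)^{3/2}\Big(\int_I|f|^4\Big)^{-1/2}\ge \frac c{\sqrt M}.$$

The choice $h=\cos(2\pi\theta+\arg f(\alpha))$ for $\alpha\in I$ produces $\sum_ja_j\langle hY_j\rangle\ge\kappa\int_I|f|$. The set of attainable drift vectors is convex and reaches at least $c/\sqrt M$ in every direction. It therefore contains the open ball of that radius. To make the choice measurable, we take for each $w$ the function $h$ of least $L^2$ norm.

## V. Loops with multiple delayed nodes

**Result 1.** Let $m$ of the $N$ nodes of a loop be delayed, in arbitrary positions. Outside a set of delays of probability at most

$$CN\exp\Big(-\frac{c\,m^3}{N^2\ln^6N}\Big), \tag{3}$$

we have $\Gamma=2$ for all phases. An even loop then reaches one of its two fixed points from every initial state. An odd loop reaches the attractor with a single domain wall.

The bound (3) tends to zero once $m\ge CN^{2/3}(\ln N)^{7/3}$.

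The idea is to widen a hole, lap after lap, until it covers a whole lap. Every lap meets the same clocks, so the laps cannot be treated one after another. Instead we plan in advance where the hole will be in each lap, and steer all laps together in one pass through the chain.

*A hole of one lap suffices.* Let $F$ be the map (1) for the whole loop. Suppose that for some $R$ and some update time $z$ of node 1,

$$(F(z),z)\ \text{ is a hole of }\ F^{R+1}(\mathbb R). \tag{4}$$

This property is determined by a pattern. If it holds for a set of phases of positive measure, Lemma 1 lets us assume it for the actual phases, with $F(z)>0$.

For late $t$, the first iterate $F^j(t)\le z$ lies in $[F(z),z]$ and has $j\ge R+1$. It therefore equals $z$ or $F(z)$. So the orbit of $t$ hits $F(z)$, after $\omega(t)$ steps, say. By (1), all late states are determined by the single bit $\sigma_N(F(z))$. Inverting the initial state inverts the trajectory, so $\Gamma=2$.

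The function $\omega$ is nondecreasing, and $\omega(F(t))=\omega(t)-1$. Put $t_i=\rho_1\circ\dots\circ\rho_i(t)$, so that $t=t_0\ge t_1\ge\dots\ge t_N=F(t)$. By (1), node $i$ disagrees with the output of its function exactly when the loop is odd and $\omega(t_i)\ne\omega(t_{i-1})$. This happens for no node of an even loop and for exactly one node of an odd loop. It remains to establish (4).

*Breaking the regular spacing.* Successive laps are almost equally spaced, which is unfavourable in Lemma 3. The following sequence removes the resonances.

**Lemma 4.** For $R\ge3$ there are numbers $s_0=0,s_1,\dots,s_R$ with $|s_{r+1}-s_r|\le1$ and the following property. For every $n$, any interval of length 1 contains $s_r+s_{n-r}$ for at most $C\ln^3R$ values of $r$.

We use a random function of Takagi type and a discrete form of Berman's local nondeterminism argument [15]. Let $J=\lceil\log_2R\rceil+1$ and

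$$s(x)=\frac1{2J}\sum_{l=0}^{J-1}\sum_{j\in\mathbb Z}\gamma_{lj}\max\big(0,\,2^l-|x-j2^l|\big),$$

with independent $\gamma_{lj}$ uniform on $[-1,1]$. This function has Lipschitz constant at most 1. Fix $n$ and $r_0\le n/2$, and put $g(r)=s(r)+s(n-r)$. Let $Z$ count the integers $0\le r<r_0$ with $|g(r)-g(r_0)|\le1$.

Take $r_0>r_1>\dots>r_q\ge0$ and put $d=r_{q-1}-r_q$. Some tent in the sum has value at least $d/8$ at $r_q$ and vanishes on $[r_{q-1},\infty)$. For $d=1$ use $l=0$. Otherwise use $d/4<2^l\le d/2$ and the centre nearest to $r_q$. The coefficient of this tent enters $g(r_q)$ but none of $g(r_0),\dots,g(r_{q-1})$. Given all other coefficients, $r_q$ is therefore counted with probability at most $16J/d$.

Induction and summation over the gaps give $\mathbb E\binom Zq\le(16J^2)^q$. With $q=3J$, Markov's inequality gives $\Pr(Z\ge96J^3)\le(2R)^{-3}$. There are fewer than $(2R)^3$ pairs $(n,r_0)$, so some realization has $Z<96J^3$ for all of them. Put $s_r=s(r)-s(0)$. For a given interval, take $r_0$ to be the largest solution not exceeding $n/2$ and use the symmetry $r\leftrightarrow n-r$. This proves the lemma.

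*The plan.* We may assume that $N$ is large and $m^3\ge N^2\ln^7N$, since otherwise (3) exceeds 1. Let $-L$ be the initial forecast of the point 0. The initial forecast of any point $t$ is then within 1 of $t-L$.

Each delayed node contributes at least $1/2$ to $L$. Each regular node that is not passed directly after a delayed one contributes 1. Hence $N/4\le L\le bN$. Put

$$\delta=\frac{c_0m^2}{N\ln^3N},\qquad\lambda=\varepsilon\delta,\qquad R=\lfloor L/\delta\rfloor-1,$$

where the small constants $c_0$ and $\varepsilon$ are fixed below. Then $cN^{1/3}\le\delta=o(m)$ and $3\le R\le N$. With the sequence of Lemma 4, define

$$x_r=-rL+\delta s_r,\quad y_r=x_r+r\delta\quad(0\le r<R),\qquad y_R=x_{R-1}-\lambda .$$

For $1\le r<R$ we have $y_r-x_r\ge\delta$ and $x_{r-1}-y_r\ge L-R\delta\ge\delta$. We shall arrange that

1. $(x_1,y_1)$ is a hole of $F(\mathbb R)$;
2. $F(x_r)\le x_{r+1}$ for $1\le r\le R-2$, and $F(y_r)\ge y_{r+1}$ for $1\le r\le R-1$;
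3. $F(x_{R-1})=F(y_R)=:z$.

By 1 and 2, $(x_r,y_r)$ is a hole of $F^r(\mathbb R)$ for $r<R$. Then $(z,y_R)$ is a hole of $F^R(\mathbb R)$. One more application of $F$, together with 3, gives (4).

*First stage.* Use Lemma 2(a) to merge the points that started at $x_{R-1}$ and $y_R$. This secures condition 3. Then use Lemma 2(b) to split the point that started at $x_0$, opening a hole whose forecasts differ by at least $\lambda$. We label its upper end $y_0$.

This stage uses $C\lambda=o(m)$ delayed nodes and moves all forecasts by at most $C\lambda$. Choose $\varepsilon\le1/2$ so small that each forecast is still within $\delta/4$ of its nominal value $x_r-L$ or $y_r-L$.

*Second stage.* We steer the points labelled

$$y_0>x_0>y_1>x_1>\dots>x_{R-2}>y_{R-1}$$

through the remaining $m'\ge m/2$ delayed nodes. The target of $x_r$ is $x_{r+1}-\lambda/4$, and the target of $y_r$ is $y_{r+1}+\lambda/4$.

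The present forecasts and the targets are both in the displayed order, with spacings at least $\lambda/2$. Each target is within $4\delta$ of the corresponding forecast. For $y_{R-1}$ this follows from $2\delta\le L-(R-1)\delta<3\delta$.

We prescribe constant drifts, so that the forecasts should move along straight lines to their targets. The drift vector satisfies

$$\|w\|_2\le\sqrt{2R}\,\frac{8\delta}m\le C\sqrt{\frac{c_0}{\ln^3N}} . \tag{5}$$

We give up if a forecast departs from its line by more than $\lambda/8$. Until then, the positions are at least $d=\lambda/5$ apart. Up to a common shift, they are also within $C\delta$ of the numbers $x_r$ and $y_r$.

Take the $x$-points and the $y$-points as the two families. Their nominal sums are

$$x_r+x_{n-r}=-nL+\delta(s_r+s_{n-r}),\qquad y_r+y_{n-r}=-n(L-\delta)+\delta(s_r+s_{n-r}).$$

Since $|\delta s_r|\le L$, only boundedly many $n$ contribute to an interval of length $C\delta$. Lemma 4 therefore gives $M\le C\ln^3N$, with $C$ independent of $c_0$. For small $c_0$, Eq. (5) and Lemma 3 provide the required drifts at every step.

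By Azuma's inequality, we give up with probability at most $4Re^{-c\lambda^2/m}$. Otherwise every point ends within $\lambda/8$ of its target, which yields conditions 1 and 2. The first stage fails with probability at most $4e^{-c\lambda}$, and $\lambda\le m$. The total is bounded by (3), and Result 1 follows.

## VI. Loops with cross-links and additional links

We treat all complex components together. The statement is an analogue, for trajectories, of the feedback bound on the number of fixed points [16].

**Result 2.** Fix $p>0$ and $q\in\mathbb N$. Consider a network with arbitrary Boolean functions, possibly driven by prescribed external signals, in which no path without repetitions has more than $\ell$ nodes. Suppose that it contains $q$ disjoint chains, each with at least $p\ell$ delayed nodes, whose last nodes meet every cycle. With probability tending to 1 as $\ell\to\infty$, uniformly over such networks,

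$$\Gamma\le2^{Cq/p^2}$$

for all phases and all signals.

Two loops with a cross-link are covered with $q=2$. A loop with an additional link is covered with $q=1$, using the chain common to its two cycles. If these chains carry a fixed fraction of the component's nodes as delayed nodes, the number of attractors stays bounded, as the prediction of [9] suggests.

*Reduction to one chain.* Put $W=b\ell$. Trace the state at time $T$ backwards until a signal or the last node of a chain is reached. This takes at most $\ell$ steps. So the state is determined by the signals and by the values of the $q$ last nodes during $[T-W,T]$.

We show below that, for a set of phases of positive measure, the time map of each chain takes at most $K+1$ values on $[-W,0]$, where $K=\lceil C/p^2\rceil$. The chains are disjoint, so Lemma 1 provides a late time $T$ at which this holds for all of them. By (1), at most $2^{q(K+1)}$ states are possible at that time, which proves the result.

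*Compressing a window.* Put $\lambda=\ell^{3/4}$, $\beta=1/(4K^2)$ and

$$x_j=-W+\frac WK(j+\beta j^2),\qquad 0\le j\le K .$$

Implied constants below may depend on $K$.

First, pass one delayed node and open holes $(x_j,y_j)$ for $j<K$, one after another, by Lemma 2(b). Opening a hole of width $D$ changes the other widths by at most $CD$. We therefore let the prescribed widths decrease geometrically to $\lambda$, fast enough that all end up at least $\lambda$. This uses $O(\lambda)$ delayed nodes and moves forecasts by $O(\lambda)$.

Second, use half of the delayed nodes of the chain. Give each $x_j$ drift zero, and move the forecast of $y_j$ along a straight line to $\lambda$ below that of $x_{j+1}$. The drift vector has norm at most $C/(p\sqrt K)$. As long as the deviations stay below $\lambda/4$, the positions are at least $\lambda/3$ apart.

After a fraction $v$ of this stage, the point $y_j$ lies at $(1-v)x_j+vx_{j+1}$, up to a common shift and an error $O(\lambda)$. Up to a constant, the sum of two such positions is

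$$\frac WK\Big[(j+l)(1+2\beta v)+\beta(j^2+l^2)\Big].$$

Different unordered pairs $\{j,l\}$ give values at least $\beta W/K\gg\lambda$ apart. The same formula with $v=0$ covers the $x$-points. Lemma 3 thus applies with $M=2$, once the constant in $K$ is large enough. The deviations stay below $\lambda/4$ except with probability $O(e^{-c\sqrt\ell})$.

Third, merge $y_j$ with $x_{j+1}$ for each $j$ in turn, by Lemma 2(a). Each merger multiplies the bound on the remaining gaps by a constant, so $O(\lambda)$ delayed nodes suffice.

Now every interval $(F(x_j),F(x_{j+1}))$ is a hole of $F(\mathbb R)$. Since $[x_0,x_K]\supset[-W,0]$, the window is mapped into the $K+1$ points $F(x_j)$.

## VII. The entire network

**Result 3.** Let each node of the critical network be delayed independently with a fixed probability $p>0$. For every $\epsilon>0$, with probability tending to 1 and for all phases,

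$$N^{(\ln2)/3-\epsilon}\le\Gamma\le N^{(\ln2)/3+\epsilon},\qquad N^{(\ln2)/6-\epsilon}\le\nu\le\Gamma .$$

The scales of the nonfrozen part were found in [3,17]. We derive the estimates that we need, using the freezing process of those papers.

*The frozen core.* Process the frozen nodes one at a time, revealing which inputs point to the processed node and which functions thereby become constant. Each unrevealed input is uniform among the unprocessed nodes. By the symmetry of the ensemble, the freezing probabilities do not depend on the frozen values. If we formally continue with arbitrary nodes and values after the process stops, the nodes therefore have independent, identically distributed freezing times.

When $u$ nodes remain unprocessed and $y=u/N$, a node is nonfrozen with probability

$$Q(u)=\tfrac78y^2+y(1-y)=y-\tfrac18y^2 .$$

Let $Z(u)$ count these nodes. The process stops at the largest $u$ with $Z(u)\ge u$, and this value is the number $n$ of nonfrozen nodes.

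The process $(Z-NQ)/(1-Q)$ is a martingale in $u$, with variance at most $8u$. Since $u-NQ(u)=u^2/(8N)$, Kolmogorov's inequality gives $\Pr(u\le n\le2u)\le CN^2/u^3$. Summing over dyadic $u$ gives $\Pr(n\ge aN^{2/3})\le Ca^{-3}$.

Conversely, take $u_i=\lfloor N^{\gamma_i}\rfloor$ with $2/3-\epsilon<\gamma_1<\dots<\gamma_j<2/3$. The variables $(Z(u_i)-u_i)/\sqrt{u_i}$ converge to independent standard normals. So $n<N^{2/3-\epsilon}$ has probability at most $2^{-j}+o(1)$, for every $j$. Thus $n=N^{2/3+o(1)}$ in probability.

Let $V$ be the set of nonfrozen nodes with two nonfrozen inputs. The number of nodes with two unprocessed inputs increases with $u$ and has mean $u^2/N$. Markov's inequality on dyadic scales bounds the probability that $n\le aN^{2/3}$ and $|V|>A\sqrt n$ by $Ca^{3/2}/A$. At an arbitrarily small cost in probability, we may therefore assume $|V|\le A\sqrt n$ with a constant $A$.

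Given the freezing process, the remaining inputs are independent and uniform among the $n$ nonfrozen nodes. Nodes outside $V$ copy or invert, independently and with equal probability.

*Cycles.* Give each nonfrozen node the weight (number of nonfrozen inputs)$/n$. By Maclaurin's inequality, the product of the weights, summed over all sequences of $j$ distinct nodes, is at most

$$w_j=\exp\Big(-\frac{j(j-1)}{2n}+\frac{Aj}{\sqrt n}\Big).$$

The expected number of nodes on cycles is thus at most $\sum_jw_j=O(\sqrt n)$. The expected number of cycles of length $j$ with a marked node in $V$ is at most $2Aw_{j-1}/\sqrt n$. If a further disjoint path of $i$ nodes must feed the other input of the marked node, this bound is multiplied by $w_i$.

Hence, again at an arbitrarily small cost in probability, there are constants $B$ and $\zeta>0$ such that

1. at most $B\sqrt n$ nodes lie on cycles, and at most $B$ of them belong to $V$;
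2. all cycles shorter than $\zeta\sqrt n$ avoid $V$, and so are autonomous loops;
3. no path of more than $B\sqrt n$ noncyclic nodes feeds a node on a cycle.

Such a path can only feed a node of $V$. It follows that every path without repetitions among the relevant nodes has at most $\ell=(B+B^2)\sqrt n$ nodes.

Let $\Lambda$ be the number of cycles that avoid $V$. Assigning to each nonfrozen node its first nonfrozen input gives a uniform random map on $n$ points. The number of cycles of such a map is $(\frac12+o(1))\ln n$ in probability [18], and at most $B$ of them meet $V$. Therefore

$$\Lambda=\big(\tfrac13+o(1)\big)\ln N . \tag{6}$$

*Short loops.* Call a loop exceptional if it has more than two limit trajectories for some phases. Result 1 and the Chernoff bound for the number of delayed nodes show that a loop of length $j$ is exceptional with probability at most $\epsilon_j$, where $\sum_j\epsilon_j<\infty$.

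The expected number of loops of length $j$ is at most $1/j$. So the total length of the exceptional loops has bounded mean. The loops shorter than $\zeta\sqrt n$ therefore have together at most $2^{\Lambda+O(1)}$ limit trajectories, where $O(1)$ is bounded in probability.

*Long cycles.* In the union of all cycles, the number of links exceeds the number of nodes by at most $B$. Hence at most $B$ nodes have more than one output in this union. Delete these nodes and the nodes of $V$. What remains is a set of disjoint chains, some of them closed, and a cycle that meets one of these chains contains all of it.

Every long cycle contains such a chain with at least $\zeta'\sqrt n$ nodes, for a constant $\zeta'>0$. There are at most $B/\zeta'$ chains of this length. With probability tending to 1, each has at least $p\zeta'\sqrt n/2$ delayed nodes.

Fix a limit trajectory of the short loops. After a transient, these loops and the frozen core act as prescribed signals. Result 2 then bounds the number of limit trajectories of the other relevant nodes by a constant. Altogether, $\log_2\Gamma\le\Lambda+O(1)$.

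*Lower bounds.* Start the frozen nodes at their final values. Each of the $\Lambda$ loops can then be inverted independently, so $\Gamma\ge2^\Lambda$. Each loop is even with probability $1/2$, independently of the others. An even loop can be placed on either of its two fixed points, so $\nu\ge2^{(1/2+o(1))\Lambda}$. With (6), this proves Result 3.

## VIII. Conclusion

A loop need not be fully desynchronized in order to lose its attractors. A vanishing fraction of incommensurate clocks reduces its memory to one bit, even though all other nodes remain synchronous. A fixed fraction reduces the memory of a complex component to a bounded number of bits. In the entire critical network, any $p>0$ leaves one bit per loop, up to a bounded correction. The number of attractors is then at most about $N^{0.23}$, below Kauffman's original estimate $\sqrt N$, and no noise is involved.

Three questions remain open. We have not shown that the exponent $2/3$ in Result 1 is optimal. We have determined the exponent of $\Gamma$, but that of $\nu$ only within a factor of two, because we do not know whether trajectories that differ by inverting odd loops lie on the same attractor. Finally, Kronecker's theorem gives no useful bound on the time at which the memory is lost, so the length of the transients remains to be determined.
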